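\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\DG}{\operatorname{DG}}
\newcommand{\polylog}{\operatorname{polylog}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Union of Random Minkowski Sums via Delaunay Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ pairwise-disjoint convex sets of constant description complexity in
the plane and expand each of them by a disk, handing out $n$ given radii in a
uniformly random order. Agarwal, Har-Peled, Kaplan, and Sharir proved that the
union of the expanded sets has expected complexity $O(n^{1+\eps})$, and
$O(s^2n\log n)$ if the sets are polygons with at most $s$ vertices. Har-Peled
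and Raichel lowered the first bound to $O(n\polylog n)$.

We give one short, elementary argument that yields $O(n\log n)$ and
$O(sn\log n)$, respectively. It charges each intersection vertex of the union
to an edge in the Delaunay graph of a random subfamily, and then applies
Euler's formula. The two bounds answer two questions of Agarwal et al.
\end{abstract}

\section{Introduction}

\paragraph{Union of random Minkowski sums.}
Throughout, $\C=\{C_1,\ldots,C_n\}$ is a family of $n\ge2$ nonempty, compact,
pairwise-disjoint convex sets in the plane. They have \emph{constant
description complexity} if each is bounded by $O(1)$ algebraic arcs of bounded
degree. Write $D(r)$ for the closed disk of radius $r$ about the origin, and
$d(x,C)$ for the distance from a point $x$ to a set $C$. Given radii
$r_1,\ldots,r_n\ge0$, put
\[
  K_i=C_i\oplus D(r_i)=\{x \mid d(x,C_i)\le r_i\},
  \qquad \U=K_1\cup\cdots\cup K_n .
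\]
Each boundary $\bd K_i$ again consists of $O(1)$ algebraic arcs of bounded
degree, with bounds independent of $r_i$. (This is a standard consequence of
quantifier elimination~\cite{BPR}, since $r_i$ enters only as a coefficient.)
The endpoints of these arcs are the \emph{vertices} of $K_i$.

Let $X(K_i,K_j)$ be the set of points of $\bd K_i\cap\bd K_j$ that have no
neighborhood in which the two boundaries coincide. In general position this is
all of $\bd K_i\cap\bd K_j$; the definition only discards the interiors of
shared arcs. A \emph{vertex} of $\U$ is a point of $\bd\U$ that is a vertex of
some $K_i$ or lies in some $X(K_i,K_j)$. In the latter case we call it an
\emph{intersection vertex}. The \emph{complexity} of $\U$ is its number of
vertices, and we want to bound its expectation when the radii are random.

\paragraph{Related work.}
\textbf{(i) \textit{Union of geometric objects.}}
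With equal radii the complexity of $\U$ is linear~\cite{KLPS}, while with
adversarial radii it can be quadratic; see~\cite{APS} for background. Random
radii were introduced by Agarwal, Har-Peled, Kaplan, and Sharir~\cite{AHKS},
who were motivated by the vulnerability of networks to physical attacks. They
proved an expected bound of $O(n^{1+\eps})$, for every $\eps>0$, by a recursion
based on random sampling and vertical decompositions. For polygons with at most
$s$ vertices they obtained $O(s^2n\log n)$ by a separate argument, a detailed
case analysis of how two expanded segments can meet. Versions of the problem in
higher dimensions are studied in~\cite{AKS}.

\smallskip
\noindent\textbf{(ii) \textit{Randomly weighted Voronoi diagrams.}}
The closest work, and the simplest earlier proof that we know of, is due to
Har-Peled and Raichel~\cite{HR}; see also~\cite{CHR}. They bound the whole
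multiplicatively weighted Voronoi diagram, of which $\bd\U$ is a level set, and
deduce $O(n\polylog n)$ for convex sets and $O(n\log^{2+\eps}n)$ for segments.
They sort the sites by weight and observe that a site can matter at a point
only if it is the nearest one in its prefix. They then combine a
high-probability bound on the number of such sites, a bound on the overlay of
the prefix Voronoi cells (extending~\cite{KRS}, with the help of
Davenport--Schinzel sequences), and a worst-case bound on lower envelopes
inside each face of the overlay.

\paragraph{The models.}
We use the two models of~\cite{AHKS}.

\smallskip
\noindent\textbf{\textit{The density model.}}
The radii are independent samples from one arbitrary distribution on
$[0,\infty)$.

\smallskip
\noindent\textbf{\textit{The permutation model.}}
An arbitrary multi-set $\Theta=\{\theta_1,\ldots,\theta_n\}$ of non-negative
numbers is fixed, and $r_i=\theta_{\sigma(i)}$ for a uniformly random
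permutation $\sigma$. We denote the expected complexity of $\U$ by
$\psi(\C,\Theta)$.

\smallskip
Shuffling independent samples does not change their joint distribution. Hence a
bound on $\psi(\C,\Theta)$ that holds for every $\Theta$ also holds in the
density model, and it suffices to treat permutations.

\paragraph{Our results.}
The following theorems contain Theorems~1.1 and~1.2 of~\cite{AHKS}, and give
positive answers to questions (i) and (ii) at the end of that paper. Neither
assumes general position, and the radii may be repeated or zero.

\begin{theorem}\label{thm:sets}
If the members of $\C$ have constant description complexity, then
$\psi(\C,\Theta)=O(n\log n)$ for every $\Theta$. The implied constant depends
only on the description complexity.
\end{theorem}

\begin{theorem}\label{thm:poly}
If the members of $\C$ are convex polygons with at most $s$ vertices each, then
$\psi(\C,\Theta)=O(sn\log n)$ for every $\Theta$. The implied constant is
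absolute.
\end{theorem}

The proof counts pairs of sets instead of vertices. Sort the sets by decreasing
radius. If the $i$th and $j$th sets, $i<j$, create a vertex of $\U$, then they
are Delaunay neighbors in the family formed by the first $i$ sets and the
$j$th. They are also a random pair among the $i+1$ vertices of this planar
graph, so they are neighbors with probability at most $6/i$. Summing over all
pairs gives $6n\ln n$.

Several ingredients are borrowed. That the sets with the largest radii form a
random sample is used in~\cite{AHKS}, and the use of all prefixes of the sorted
order comes from~\cite{HR}. The probability estimate is backwards
analysis~\cite{Sei}, in the spirit of Clarkson and Shor~\cite{CS}. A similar
harmonic sum appears in~\cite{BJL}, for fixed objects of small union complexity
stacked in random order. Planarity of Delaunay graphs is classical
(see~\cite{Kes} for a much more general form), and we include a proof. The new
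step is to add a single later set to a prefix, in Lemma~\ref{lem:charge}. It
removes the need for any recursion, overlay, or tail estimate.

\section{The Case of Convex Sets}\label{sec:sets}

Index the radii so that $\theta_1\ge\cdots\ge\theta_n$, and rename the sets so
that $C_i$ is the one that receives $\theta_i$. From now on, then,
\[
  r_1\ge r_2\ge\cdots\ge r_n \ \text{ are fixed, and }\
  (C_1,\ldots,C_n)\ \text{ is a uniformly random ordering of }\C .
\]

\paragraph{Delaunay graphs.}
The \emph{Delaunay graph} $\DG(\F)$ of a subfamily $\F\subseteq\C$ has vertex
set $\F$. Two members are adjacent if some closed disk meets both of them and
no other member of $\F$.

\begin{lemma}\label{lem:planar}
$\DG(\F)$ is planar, and so has at most $3|\F|$ edges.
\end{lemma}

\begin{proof}
For $A\in\F$, fix a point $p_A\in A$, and let $V(A)$ be the set of points
strictly closer to $A$ than to every other member of $\F$. These Voronoi cells
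are pairwise disjoint, and $A\subseteq V(A)$.

Consider an edge $AB$ and a disk that witnesses it. Inside this disk take a
smallest closed disk $D$ that meets both $A$ and $B$. Its radius is positive
because $A\cap B=\emptyset$. Let $c$ be its center, and pick $a\in A\cap D$ and
$b\in B\cap D$. The interior of $D$ misses $A$, or else we could shrink $D$
slightly towards $b$; similarly it misses $B$. So the members of $\F$ nearest
to $c$ are exactly $A$ and $B$. For a point $x\ne c$ of the segment $ca$, the
disk centered at $x$ and passing through $a$ lies in the interior of $D$,
except for the point $a$. Hence $x\in V(A)$, and the same reasoning applies to
$cb$. The polygonal path $p_A\,a\,c\,b\,p_B$ therefore runs in $V(A)$ before
$c$ and in $V(B)$ after $c$.

Draw such a path for every edge. Each center $c$ lies on its own path only,
since it belongs to no cell and determines the pair $\{A,B\}$. View the drawing
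as a plane graph, with vertices at all segment endpoints and crossings. Its
part inside $V(A)$ is connected through $p_A$. Contracting this part to a
single vertex, for every $A$, leaves $\DG(\F)$ with each edge subdivided by its
center. So $\DG(\F)$ is planar, and Euler's formula bounds its number of edges.
\end{proof}

\paragraph{The charging scheme.}
Call $(i,j)$, for $i<j$, a \emph{Delaunay pair} if $C_i$ and $C_j$ are adjacent
in $\DG(\F_{ij})$, where
\[
  \F_{ij}=\{C_1,\ldots,C_i\}\cup\{C_j\}.
\]

\begin{lemma}\label{lem:charge}
Every intersection vertex of $\U$ lies in $X(K_i,K_j)$ for some Delaunay pair
$(i,j)$.
\end{lemma}

\begin{proof}
Let $v\in X(K_p,K_q)$ lie on $\bd\U$, and let $i$ be the smallest index with
$v\in K_i$. Since $v\in\bd\U$, we have $v\in\bd K_i$. Near $v$, the boundary
$\bd K_i$ cannot coincide with both $\bd K_p$ and $\bd K_q$. So
$v\in X(K_i,K_j)$ for some $j\in\{p,q\}$, and $j>i$ by the choice of $i$. (In
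general position, $\{i,j\}$ is simply $\{p,q\}$.) Now
\[
  d(v,C_i)\le r_i,\qquad
  d(v,C_j)\le r_j\le r_i,\qquad
  d(v,C_k)>r_k\ge r_i\quad\text{for all }k<i .
\]
Thus the closed disk of radius $r_i$ about $v$ meets $C_i$ and $C_j$, and no
other member of $\F_{ij}$.
\end{proof}

\begin{lemma}\label{lem:count}
The expected number of Delaunay pairs is at most $6n\ln n$.
\end{lemma}

\begin{proof}
Fix $i<j$ and condition on the unordered family $\F_{ij}$. This fixes the graph
$\DG(\F_{ij})$, which has $i+1$ vertices. By symmetry, $\{C_i,C_j\}$ is a
uniformly random pair of these vertices. By Lemma~\ref{lem:planar}, it is an
edge with probability at most
\[
  \frac{3(i+1)}{\binom{i+1}{2}}=\frac6i .
\]
The expected number of Delaunay pairs is therefore at most
\[
  \sum_{i=1}^{n}(n-i)\,\frac6i=6n\sum_{i=2}^{n}\frac1i\le 6n\ln n .\qedhere
\]
\end{proof}

\paragraph{Putting it all together.}
Suppose that, for every assignment of the radii, each $K_i$ has at most $\nu$
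vertices and each $X(K_i,K_j)$ has at most $\lambda$ points.
Lemmas~\ref{lem:charge} and~\ref{lem:count} give
\begin{equation}\label{eq:main}
  \psi(\C,\Theta)\le \nu n+6\lambda\, n\ln n .
\end{equation}

For sets of constant description complexity, $\nu$ and $\lambda$ are constants.
Indeed, after $O(1)$ further cuts, each arc of each $\bd K_i$ lies on an
irreducible curve of degree at most $t=O(1)$ and has no singular point of that
curve in its relative interior. Two arcs on different curves meet in at most
$t^2$ points, by B\'ezout's theorem. Two arcs on the same curve coincide near
any point interior to both, so they contribute only their endpoints to
$X(K_i,K_j)$. This proves Theorem~\ref{thm:sets}.\hfill$\Box$

\section{The Case of Polygons}\label{sec:poly}

If $C_i$ is a convex polygon with at most $s$ vertices, then $\bd K_i$ is made
of at most $s$ segments and at most $s$ circular arcs, so we may take $\nu=2s$.
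Comparing these pieces two at a time gives $\lambda=O(s^2)$, and
\eqref{eq:main} already yields the $O(s^2n\log n)$ bound of~\cite{AHKS}.
Convexity saves a factor of $s$.

\begin{lemma}\label{lem:two}
If $C_i$ and $C_j$ are convex polygons with at most $s$ vertices each, then
$|X(K_i,K_j)|=O(s)$.
\end{lemma}

\begin{proof}
Choose coordinates in which neither polygon has a vertical edge. Draw vertical
lines through the vertices and the leftmost and rightmost points of $K_i$ and
of $K_j$. There are $O(s)$ lines, and each meets $\bd K_i$ at most twice.
Within an open slab between consecutive lines, each of the two boundaries has
at most two pieces, an upper and a lower one, and each piece lies on a single
line or circle. Two pieces on different lines or circles meet at most twice,
and two pieces on the same one coincide near every common point. So each of the
$O(s)$ slabs contains at most eight points of $X(K_i,K_j)$.
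\end{proof}

Substituting $\nu=2s$ and $\lambda=O(s)$ in \eqref{eq:main} proves
Theorem~\ref{thm:poly}.\hfill$\Box$

\section{Discussion}

Both theorems are tight up to the factor $\log n$, since with all radii zero
the union of $n$ disjoint $s$-gons has $sn$ vertices. Whether this factor is
necessary is question (iii) of~\cite{AHKS}, and we do not settle it. It cannot
be removed by a better count of Delaunay pairs. For collinear points every
graph $\DG(\F_{ij})$ is a path, so $(i,j)$ is a Delaunay pair with probability
exactly $2/(i+1)$, and the expected number of such pairs is of order $n\log n$.
A linear bound would have to use more about a vertex than
Lemma~\ref{lem:charge} does, for instance that it also avoids the interiors of
the sets with smaller radii.

For segments our bound equals that of~\cite{AHKS}, so the running time of their
network vulnerability algorithm is unchanged. Finally, our argument concerns a
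single union, and it does not replace the bound of~\cite{HR} on the entire
weighted Voronoi diagram. It would be interesting to know whether that bound
has an equally short proof.

\begin{thebibliography}{99}

\bibitem{AHKS}
P.~K. Agarwal, S.~Har-Peled, H.~Kaplan, and M.~Sharir,
Union of random Minkowski sums and network vulnerability analysis,
\emph{Discrete Comput. Geom.} 52 (2014), 551--582. arXiv:1310.5647.

\bibitem{AKS}
P.~K. Agarwal, H.~Kaplan, and M.~Sharir,
Union of hypercubes and 3D Minkowski sums with random sizes,
\emph{Proc. 45th ICALP}, LIPIcs 107, 2018, 10:1--10:15.

\bibitem{APS}
P.~K. Agarwal, J.~Pach, and M.~Sharir,
State of the union (of geometric objects),
in \emph{Surveys on Discrete and Computational Geometry: Twenty Years Later},
Amer. Math. Soc., 2008, 9--48.

\bibitem{BPR}
S.~Basu, R.~Pollack, and M.-F. Roy,
\emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

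\bibitem{BJL}
M.~de Berg, B.~M.~P. Jansen, and J.~S.~K. Lamme,
Single-source shortest paths and almost exact diameter in pseudodisk graphs,
arXiv:2604.23171, 2026.

\bibitem{CHR}
H.-C. Chang, S.~Har-Peled, and B.~Raichel,
From proximity to utility: A Voronoi partition of Pareto optima,
\emph{Proc. 31st Sympos. Comput. Geom.}, 2015. arXiv:1404.3403.

\bibitem{CS}
K.~L. Clarkson and P.~W. Shor,
Applications of random sampling in computational geometry, II,
\emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{HR}
S.~Har-Peled and B.~Raichel,
On the complexity of randomly weighted multiplicative Voronoi diagrams,
\emph{Discrete Comput. Geom.} 53 (2015), 547--568. arXiv:1401.1477.

\bibitem{KRS}
H.~Kaplan, E.~Ramos, and M.~Sharir,
The overlay of minimization diagrams in a randomized incremental construction,
\emph{Discrete Comput. Geom.} 45 (2011), 371--382.

\bibitem{KLPS}
K.~Kedem, R.~Livne, J.~Pach, and M.~Sharir,
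On the union of Jordan regions and collision-free translational motion amidst
polygonal obstacles,
\emph{Discrete Comput. Geom.} 1 (1986), 59--71.

\bibitem{Kes}
B.~Keszegh,
Coloring intersection hypergraphs of pseudo-disks,
arXiv:1711.05473, 2017.

\bibitem{Sei}
R.~Seidel,
Backwards analysis of randomized geometric algorithms,
in \emph{New Trends in Discrete and Computational Geometry} (J.~Pach, ed.),
Springer, 1993, 37--67.

\end{thebibliography}

\end{document}
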